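\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{{\tilde r}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\newcommand{\Cin}{\operatorname{Cin}}

\title{\textbf{Fitting continuous $\beta$-ensembles:\\ The spacing ratio surmise is biased at every $\beta$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ratios of consecutive level spacings are routinely fitted to the $3\times3$ surmise of Atas, Bogomolny, Giraud and Roux. Weissman recently found numerically that, for Gaussian $\beta$-ensembles, the fit returns an index slightly below $\beta$, and attributed this to the finite matrix size. We prove that the bias occurs for every $\beta>0$ and survives in the limit of infinite matrices. More precisely, the exact bulk density of the reduced ratio, divided by the surmise, is strictly decreasing. The exact law therefore lies strictly below the surmise in the likelihood ratio order, and we show that it lies above the generalized semi-Poisson law. The main tool is a convexity inequality for three consecutive eigenvalues, valid at every matrix size. We also find the size of the bias at large $\beta$, where the fitted index is asymptotic to $0.9914\ldots\times\beta$.
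\end{abstract}

\tableofcontents

\section{Introduction}
The ratio of two consecutive level spacings \cite{OH} is a standard diagnostic of quantum chaos, because it can be measured without unfolding the spectrum. Data are usually compared with the surmise of Atas, Bogomolny, Giraud and Roux (ABGR) \cite{ABGR}, which is the exact ratio distribution of $3\times3$ Gaussian matrices. When the data lie between the classical symmetry classes, one turns to the continuous $\beta$-ensembles, as has been done for many-body localization \cite{BCG} and for string amplitudes \cite{BFSW}. It then matters how the index returned by a fit is related to the true one.

Weissman \cite{W} tested this on the Gaussian $\beta$-ensemble itself. For $0.5\le\beta\le6$ and matrix sizes $N=100$ and $1000$, the fitted index fell about $0.05$ short of the input. The shortfall is interpreted there as a finite $N$ effect, on the premise that the surmise becomes exact as $N\to\infty$.

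Earlier numerical work already speaks against that premise in the classical cases. For $\beta=1,2,4$, ABGR found the mean reduced ratios $0.5307$, $0.5996$, $0.6744$, while the surmise gives $0.5359$, $0.6027$, $0.6762$. They fitted the residual by a function with one sign change, and confirmed it at $\beta=2$, $N=\infty$ by evaluating a Fredholm determinant numerically. Nishigaki \cite{Nish} later characterized the $\beta=2$ limit by a system of differential equations. Exact results for small matrices appear in \cite{ABGVV}, and modified fitting formulas in \cite{CR,Corr}. We know of no earlier proof of the sign or the shape of the residual in the bulk, even at $\beta=2$.

This note proves both for all $\beta>0$. There are three results.
\begin{itemize}
\item At every $N\ge4$, consider the density of three consecutive eigenvalues relative to the $3\times3$ ensemble. Up to an explicit exponential factor, it is a strictly convex function of the cubic invariant of the three levels (Theorem~\ref{thm:finite}).

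\item Let $p$ be the density of the reduced ratio at $N=\infty$, and let $p_\beta$ be the surmise. Then $p/p_\beta$ is strictly decreasing on $(0,1]$, while $p(r)(1+r)^{2\beta+2}/r^\beta$ is non-decreasing (Theorem~\ref{thm:bulk}). In particular the residual changes sign exactly once, and no choice of index makes the surmise exact.

\item Maximum likelihood, matching of the mean, and the Cram\'er--von Mises criterion all give an index below $\beta$, by a margin that does not vanish as $N\to\infty$ (Theorem~\ref{thm:fit}). For the maximum likelihood index at $N=\infty$,
\begin{equation}\label{eq:intro}
\lim_{\beta\to\infty}\frac{\beta_\eff}{\beta}=\frac{2\pi^2}{3\,[4\Cin(2\pi)-\Cin(4\pi)]}\approx0.9915,
\qquad \Cin(a)=\int_0^a\frac{1-\cos q}{q}\,dq
\end{equation}
(Theorem~\ref{thm:large}). The shortfall thus eventually grows linearly in $\beta$.
\end{itemize}

Section~\ref{sec:setup} fixes conventions and states the known results that we use. Section~\ref{sec:finite} proves the convexity inequality, section~\ref{sec:bulk} takes the bulk limit, and section~\ref{sec:fit} treats the fits. No simulations are used.

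Some questions remain open. At a given finite $N$, our inequality fixes the sign of the bias only after conditioning the three levels to be centered at the origin. For the unconditioned fit we need $N$ to be large, and we have no explicit threshold. We also do not explain the observation in \cite{W} that the Cram\'er--von Mises index lies below the maximum likelihood index.

\section{The ensembles and their spacing ratios}\label{sec:setup}

\subsection{Gaussian and Circular ensembles}
We use the normalization of \cite{W}; see \cite{For} for background. The eigenvalues $\lambda_1<\dots<\lambda_N$ of the Gaussian $\beta$-ensemble (GBE) have density proportional to
\begin{equation}
\exp\Big(-\frac\beta4\sum_n\lambda_n^2\Big)\prod_{m<n}|\lambda_m-\lambda_n|^\beta .
\end{equation}
Their empirical distribution obeys the semicircle law, with $\rho_N(E)=\sqrt{4N-E^2}/2\pi$ levels per unit length. We write $s_n=\lambda_{n+1}-\lambda_n$ for the spacings and $\rt_n=\min(s_{n+1}/s_n,\,s_n/s_{n+1})$ for the reduced ratios.

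For the Circular $\beta$-ensemble (CBE), we multiply the eigenphases by $N/2\pi$ and extend them periodically to an increasing sequence with $y_{i+N}=y_i+N$. The point $y_1$ is chosen uniformly among the $N$ points of a period. The spacings $s_i=y_{i+1}-y_i$ are then cyclically stationary with mean one. On the simplex $s_1+\dots+s_N=N$ their density is proportional to
\begin{equation}\label{eq:cbe}
e^{-U},\qquad U=-\beta\sum_{1\le i<j\le N}\log\sin\frac{\pi(y_j-y_i)}{N}.
\end{equation}
Every term of $U$ is a convex function of the spacings.

\subsection{The bulk limit}
We use three facts, each valid for all $\beta>0$.
\begin{itemize}
\item[(A)] If $E=e\sqrt N$ with $|e|<2$ fixed, the GBE points $\rho_N(E)(\lambda_n-E)$ converge in law to $\Sine$. This is a simple stationary point process, normalized here to have unit intensity \cite{VV}.
\item[(B)] The CBE points $y_i$ converge in law to the same process \cite{KS,Nak}.
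\item[(C)] Given finitely many disjoint bounded intervals of positive length, $\Sine$ has any prescribed numbers of points in them with positive probability \cite[Section~1.2]{DHLM}.
\end{itemize}
Let $\E^0$ denote expectation for the spacings that follow a typical point of $\Sine$. It is defined by
\begin{equation}
\E\sum_i\chi(y_i)f(s_i,s_{i+1},s_{i+2})=\Big(\int\chi\Big)\,\E^0f(s_1,s_2,s_3).
\end{equation}
By stationarity, $\chi(y_i)$ may be replaced by the value of $\chi$ at the mean of $y_i,y_{i+1},y_{i+2}$. Let $\nu$ be the law of the reduced ratio of $s_1$ and $s_2$ under $\E^0$.

The fits in \cite{W} discard a fraction $\alpha=0.1$ of the spectrum at each end. Accordingly, fix $0<\alpha<1/2$, and let $\nu_N$ be the law of $\rt_n$ in the GBE, averaged over $\alpha N<n\le(1-\alpha)N-2$.

\begin{lemma}\label{lem:limit}
\emph{(i)} Let $f$ be a continuous function of three or four ordered points. Suppose that its support is compact, and that the first two points are at distance at least $\delta>0$ on it. Then the sum of $f$ over consecutive points is bounded by a constant, and its expectation converges in \emph{(A)} and \emph{(B)}.

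\emph{(ii)} The CBE law of $(s_1,s_2)$ converges weakly to its law under $\E^0$, and $\nu_N\to\nu$ weakly.
\end{lemma}

\begin{proof}
The first points of the contributing terms are $\delta$-separated and lie in a bounded interval. Hence the sum is bounded. It is also continuous at simple configurations, which proves (i).

For the CBE, (i) and rotation invariance give vague convergence of the law of $(s_1,s_2)$ on $(0,\infty)^2$. The limit is a probability measure, so the convergence is weak.

For the GBE, take $f\in C_c((0,\infty)^2)$ and $\chi\in C_c(\mathbb R)$ with $\int\chi=1$. Put $E=e\sqrt N$ and $\rho=\rho_N(E)$. By (i),
\[
\E\sum_n\chi\big(\rho(\lambda_n-E)\big)f(\rho s_n,\rho s_{n+1})\longrightarrow\E^0f
\]
for each $e$, and the left side is uniformly bounded. Integrate against $\rho_N(E)\,dE/N$ over the interval $|e|\le e_\alpha$ of semicircle mass $1-2\alpha$. In each contributing term, $\rho_N(\lambda_n)/\rho=1+O(1/N)$. Therefore
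\[
\frac1N\,\E\sum_{|\lambda_n|\le e_\alpha\sqrt N}f\big(\rho_N(\lambda_n)s_n,\rho_N(\lambda_n)s_{n+1}\big)\longrightarrow(1-2\alpha)\,\E^0f .
\]
By the semicircle law, this set of indices differs from the one defining $\nu_N$ by $o(N)$ elements on average. Vague convergence again implies weak convergence, and the common scale factor cancels in the ratio.
\end{proof}

\subsection{Three consecutive levels and the surmise}
Write three consecutive levels, with spacings $s_1$ and $s_2$, as $c+Rx_1<c+Rx_2<c+Rx_3$. Here $c$ is their mean and
\begin{equation}
R=\tfrac13\sqrt{s_1^2+s_1s_2+s_2^2},\qquad\text{so that}\qquad \sum x_i=0,\quad\sum x_i^2=6 .
\end{equation}
The remaining degree of freedom is the cubic invariant $t=\frac12x_1x_2x_3\in(-1,1)$. The $x_i$ are the roots of $z^3-3z-2t$, and $x_1<-1<x_2<1<x_3$. With $t=\cos\theta$ and $0<\theta<\pi$, the trigonometric solution of the cubic gives
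\begin{equation}
s_1=2\sqrt3R\sin\frac\theta3,\qquad s_2=2\sqrt3R\sin\frac{\pi-\theta}3,\qquad
\Delta\equiv s_1s_2(s_1+s_2)=6\sqrt3R^3\sin\theta .
\end{equation}
Since $ds_1ds_2=2\sqrt3R\,dR\,d\theta$, we have
\begin{equation}\label{eq:measure}
\Delta^\beta\,ds_1ds_2\ \propto\ R^{3\beta+1}(1-t^2)^{(\beta-1)/2}\,dR\,dt .
\end{equation}
Exchanging the spacings sends $t$ to $-t$. The reduced ratio is an increasing function of $x=\min(\theta,\pi-\theta)$, and hence a decreasing function of $|t|=\cos x$.

The ABGR surmise with index $b>-1$ is the probability density
\begin{equation}\label{eq:surmise}
p_b(r)\ \propto\ \frac{(r+r^2)^b}{(1+r+r^2)^{1+3b/2}},\qquad 0<r\le1 .
\end{equation}
In the variable $x$ it is proportional to $\sin^bx$, as noted in \cite{W}. Equivalently, $t$ has density proportional to $(1-t^2)^{(b-1)/2}$. Other ratio laws can be described by the even factor that multiplies this density, a representation used in \cite{Corr} to compare fitting formulas. Our aim is to show that for the exact bulk law this factor is convex.

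\section{Convexity at finite \texorpdfstring{$N$}{N}}\label{sec:finite}
Fix $N\ge4$ and $1\le n\le N-2$, and describe $\lambda_n,\lambda_{n+1},\lambda_{n+2}$ by $(c,R,t)$. Write the other $N-3$ eigenvalues as $c+Rz_j$, and set
\begin{equation}
P(z)=\frac{z^3}3-z-u,\qquad u=\frac{2t}3 .
\end{equation}
The Gaussian weight of the three levels depends only on $3c^2+6R^2$. By \eqref{eq:measure}, the density of $(c,R,t)$ is therefore
\begin{equation}\label{eq:density}
\mathcal N(c,R)\,(1-t^2)^{(\beta-1)/2}\,Z(t;c,R),
\end{equation}
where $\mathcal N>0$ does not depend on $t$, and
\begin{equation}\label{eq:Z}
Z(t;c,R)=\int\prod_j|P(z_j)|^\beta\,e^{-\frac\beta4(c+Rz_j)^2}\prod_{i<j}|z_i-z_j|^\beta\,dz .
\end{equation}
The integral runs over ordered points, with $n-1$ of them below $x_1$ and the rest above $x_3$. Brackets $\langle\cdot\rangle$ denote the average with respect to the normalized integrand.

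\begin{theorem}\label{thm:finite}
For all $\beta>0$, $c\in\mathbb R$ and $R>0$, the function $Y(t)=e^{-\beta cR^3t/6}Z(t;c,R)$ is strictly convex on $(-1,1)$. It satisfies
\begin{equation}\label{eq:main}
Y''(t)\ \ge\ \frac49\,\langle S\rangle\,Y(t),\qquad S=\sum_j\frac{z_j^2}{(z_j^2-1)^4}.
\end{equation}
\end{theorem}

At $c=0$ the exponential factor is absent, so $Z(t)+Z(-t)$ is strictly increasing in $|t|$. Thus, for every $N\ge4$ and every $n$, the conditional density of $\rt_n$ given $c=0$, divided by $p_\beta$, is strictly decreasing.

The proof fills the rest of this section. Changes of variables and the resulting loop equations are standard tools for $\beta$-ensembles \cite{Joh}. We use the change of variables defined by the cubic $P$ itself.

\subsection{Moving the remaining eigenvalues}
Take $w_j=P(z_j)$ as integration variables. They range over $(-\infty,0)$ for the points on the left and over $(0,\infty)$ for those on the right. Neither the domain nor the factor $\prod|w_j|^\beta$ then depends on $u$. A dot denotes $\partial/\partial u$ at fixed $w$. All $|z_j|$ exceed $1$, and
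\begin{equation}
\dot z_j=v_j\equiv\frac1{z_j^2-1}>0,\qquad \ddot z_j=-2z_jv_j^3 .
\end{equation}
Since $dz_j=v_j\,dw_j$, we have $Y=\int e^{\Phi}\prod|w_j|^\beta\,dw$ with
\begin{equation}\label{eq:Phi}
\Phi=\beta\sum_{i<j}\log|z_i-z_j|+\sum_j\log v_j-\frac\beta4\sum_j(c+Rz_j)^2-\frac\beta4cR^3u .
\end{equation}
Put $q_j=z_jv_j^2$, so that $S=\sum q_j^2$, and define
\begin{align*}
A&=\frac{cR}2+\sum z_jv_j, & B&=\frac{R^2}2+\sum v_j, & C&=\sum(z_j^2+1)v_j^3, & D&=\sum z_jv_j^3,\\
Q&=\sum q_j, & V&=\sum v_j^2, & K&=\sum(3z_j^2+1)v_j^4 .
\end{align*}
Direct differentiation gives $\dot A=-C$, $\dot B=-2D$ and $\dot Q=-K$. The pair interaction factorizes along the flow, because
\begin{equation}\label{eq:factor}
\frac{v_i-v_j}{z_i-z_j}=-(z_i+z_j)v_iv_j .
\end{equation}
The $u$-derivatives of the four terms in \eqref{eq:Phi} are, in order,
\[
-\beta\Big(\sum z_jv_j\sum v_j-Q\Big),\qquad -2Q,\qquad -\frac\beta2\Big(cR\sum v_j+R^2\sum z_jv_j\Big),\qquad -\frac\beta4cR^3 .
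\]
The last term completes the product $AB$, and we obtain
\begin{equation}\label{eq:derivs}
\dot\Phi=-\beta AB+(\beta-2)Q,\qquad \ddot\Phi=\beta BC+2\beta AD+(2-\beta)K .
\end{equation}
For $u$ in a compact subinterval of $(-2/3,2/3)$, the $|z_j|$ stay away from $1$. Then $\dot\Phi$ and $\ddot\Phi$ are bounded uniformly in $w$, and we may differentiate under the integral:
\begin{equation}\label{eq:Ypp}
\frac{Y''(t)}{Y(t)}=\frac49\,\big\langle\dot\Phi^2+\ddot\Phi\big\rangle .
\end{equation}

\subsection{An integration by parts}
For $\beta>2$ we need a second expression for $\langle\ddot\Phi\rangle$. Let $\eta(z)=z/(z^2-1)^3$ and $\eta_j=\eta(z_j)$, so that $\ddot z_j=-2\eta_j$. The chain rule applied to \eqref{eq:Phi} gives $\ddot\Phi=-2J-\beta\Pi+2K$, where
\[
J=\beta\sum_{i<j}\frac{\eta_i-\eta_j}{z_i-z_j}-\frac\beta2\sum_jR(c+Rz_j)\eta_j,\qquad
\Pi=\sum_{i<j}\Big(\frac{v_i-v_j}{z_i-z_j}\Big)^2+\frac{R^2}2V .
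\]
The integrand of \eqref{eq:Z} vanishes on the boundary of its domain and has an integrable gradient. Also $\eta$ and $\eta'$ are bounded on the domain. Hence the divergence of the vector field $(\eta_j)$ times the integrand has zero integral. We have $\eta_jP'(z_j)=q_j$ and $\sum\eta'(z_j)=-\sum(5z_j^2+1)v_j^4=-K-2S$, so this says
\[
\Big\langle J+\beta\sum_j\frac{q_j}{P(z_j)}-K-2S\Big\rangle=0 .
\]
Eliminating $J$, we find
\begin{equation}\label{eq:ibp}
\langle\ddot\Phi\rangle=\Big\langle2\beta\sum_j\frac{q_j}{P(z_j)}-\beta\Pi-4S\Big\rangle .
\end{equation}
Finally, \eqref{eq:factor} and the identity $z_j^2v_j^2=v_j+v_j^2$ give
\begin{equation}\label{eq:Pi}
\Pi=(B+V)V+Q^2-2S .
\end{equation}

\subsection{Pointwise inequalities}
Let $Q_+$ and $Q_-$ be the sums of $|q_j|$ over the positive and the negative $z_j$. Thus $Q=Q_+-Q_-$. Put $d=D/B$.

\begin{lemma}\label{lem:ineq}
Every configuration satisfies
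\begin{itemize}
\item[\emph{(a)}] $d^2\le S$ and $-Q_+Q_-\le Qd\le S$;
\item[\emph{(b)}] $BC\ge S$ and $\Pi\le2BC-4Q_+Q_--2S$;
\item[\emph{(c)}] $3S\le K\le4S$ and $\sum_jq_j/P(z_j)\ge3S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $d=\sum(v_j/B)q_j$, with positive weights whose sum is less than one. Hence $d^2\le S$ and $-Q_-\le d\le Q_+$. If $d\ge0$, then $Qd\ge-Q_-d\ge-Q_+Q_-$. The case $d<0$ is symmetric.

For the upper bound, write
\[
S\sum_jv_j-QD=\frac12\sum_{i,j}v_iv_j\,(q_i-q_j)(z_iv_i-z_jv_j).
\]
In terms of $\xi=1/z\in(-1,1)$, both $q=\xi^3/(1-\xi^2)^2$ and $zv=\xi/(1-\xi^2)$ are increasing. The right side is therefore nonnegative, and $QD\le BS$.

(b) By the Cauchy--Schwarz inequality,
\[
BC\ge\sum v_j\sum z_j^2v_j^3\ge(Q_++Q_-)^2 .
\]
The right side is at least $S$, and it equals $Q^2+4Q_+Q_-$. Next, $C=V+2\sum v_j^3$ and $B\sum v_j^3\ge V^2$, so $BC\ge(B+V)V$. Insert these two bounds in \eqref{eq:Pi}.

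(c) The bounds on $K$ follow from $|z_j|>1$. At each point $z=z_j$ we have $zP(z)>0$, and
\[
(z^2-1)^2-3zP(z)=z^2+2tz+1>0 .
\]
This is equivalent to $q_j/P(z_j)>3q_j^2$.
\end{proof}

\subsection{Completing the square}
The term $AD$ in \eqref{eq:derivs} has no definite sign, and $A$ can be arbitrarily large. We remove $A$ using the first formula in \eqref{eq:derivs}, which gives
\begin{equation}\label{eq:AD}
\beta AD=(\beta-2)Qd-d\,\dot\Phi .
\end{equation}

If $\beta\le2$, then \eqref{eq:derivs}, \eqref{eq:AD} and Lemma~\ref{lem:ineq} give, pointwise,
\[
\dot\Phi^2+\ddot\Phi=(\dot\Phi-d)^2-d^2+\beta BC+(2-\beta)(K-2Qd)\ \ge\ -S+\beta S+(2-\beta)S=S .
\]

If $\beta\ge2$, we combine the two expressions for $\langle\ddot\Phi\rangle$ with weights $2/3$ and $1/3$. By Lemma~\ref{lem:ineq}(b) and (c),
\begin{align*}
\frac23\ddot\Phi&\ \ge\ \frac23\beta BC+\frac43\beta AD-\frac83(\beta-2)S,\\
\frac13\Big(2\beta\sum_j\frac{q_j}{P(z_j)}-\beta\Pi-4S\Big)&\ \ge\ -\frac23\beta BC+\frac43\beta Q_+Q_-+\frac83\beta S-\frac43S .
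\end{align*}
Adding these and using \eqref{eq:ibp}, we get $\langle\ddot\Phi\rangle\ge\langle\frac43\beta(AD+Q_+Q_-)+4S\rangle$. By \eqref{eq:AD} and Lemma~\ref{lem:ineq}(a),
\[
\beta(AD+Q_+Q_-)=(\beta-2)(Qd+Q_+Q_-)+2Q_+Q_--d\,\dot\Phi\ \ge\ -d\,\dot\Phi .
\]
Therefore
\[
\big\langle\dot\Phi^2+\ddot\Phi\big\rangle\ \ge\ \Big\langle\big(\dot\Phi-\tfrac23d\big)^2-\tfrac49d^2+4S\Big\rangle\ \ge\ \langle S\rangle .
\]
In both cases \eqref{eq:Ypp} gives \eqref{eq:main}. This proves Theorem~\ref{thm:finite}. \qed

\section{The ratio distribution in the bulk}\label{sec:bulk}
The reduced ratio of two independent Gamma variables of shape $\beta+1$ has the generalized semi-Poisson density
\begin{equation}
p^{\mathrm{sP}}_\beta(r)\ \propto\ \frac{r^\beta}{(1+r)^{2\beta+2}},\qquad0<r\le1 .
\end{equation}
The exact law lies between this density and the surmise.

\begin{theorem}\label{thm:bulk}
Let $\beta>0$.
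\begin{itemize}
\item[\emph{(i)}] Under $\E^0$, the pair $(s_1,s_2)$ has density $\Delta^\beta h(s_1,s_2)$. The function $h$ is positive, continuous, symmetric and log-concave on $(0,\infty)^2$.
\item[\emph{(ii)}] At every fixed $R$, $h$ is an even convex function of $t$.
\item[\emph{(iii)}] The law $\nu$ has a density $p$ such that $p/p_\beta$ is continuous and strictly decreasing on $(0,1]$, and $p/p_\beta^{\mathrm{sP}}$ is non-decreasing.
\end{itemize}
\end{theorem}

Part (i) rests on the log-concavity of ordered $\beta$-ensembles, which is also exploited in \cite{BKM,Johnston}. Part (ii) comes from Theorem~\ref{thm:finite}.

\begin{proof}
(i) Remove from the CBE density \eqref{eq:cbe} the three factors that involve only $y_1,y_2,y_3$. What remains is log-concave on the simplex. Marginals of log-concave functions are log-concave \cite{Pre}. So $(s_1,s_2)$ has density $\Delta_N^\beta h_N$, with $h_N$ log-concave and
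\[
\Delta_N=\Big(\frac N\pi\Big)^3\sin\frac{\pi s_1}N\,\sin\frac{\pi s_2}N\,\sin\frac{\pi(s_1+s_2)}N .
\]
Reflection of the circle shows that $h_N$ is symmetric.

By Lemma~\ref{lem:limit}, the measures $h_N\,ds_1ds_2$ converge vaguely on $(0,\infty)^2$ to $\Delta^{-\beta}$ times the law of $(s_1,s_2)$ under $\E^0$. The limit is a log-concave measure, since this property is preserved by vague limits. Its support is the whole quadrant: in (C), prescribe one point in each of three short intervals and none between them. A log-concave measure with full-dimensional support has a log-concave density \cite{Bor}. Such a density is positive and continuous in the interior of its support.

(ii) Take nonnegative test functions $\chi_1\in C_c(\mathbb R)$, $\chi_2\in C_c(0,\infty)$ and $\psi\in C_c^\infty(-1,1)$, with $\int\chi_1=1$. Take also $g\in C_c(1,\infty)$ with $0\le g(z)\le z^2/(z^2-1)^4$. Let $c+Rz_+$ be the next level to the right of the triple, and set $g(z_+)=0$ if there is none. Then $S\ge g(z_+)$.

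Put $\omega(t)=(1-t^2)^{(1-\beta)/2}$ and $\rho=\rho_N(0)=\sqrt N/\pi$. Multiply \eqref{eq:main} by $\psi$ and integrate by parts twice in $t$. In view of \eqref{eq:density}, this gives
\[
\sum_n\E\Big[\chi_1(\rho c)\,\chi_2(\rho R)\,e^{-\beta cR^3t/6}\,\omega(t)\Big(\psi''(t)-\frac49\psi(t)g(z_+)\Big)\Big]\ \ge\ 0,
\]
where $c,R,t,z_+$ refer to the $n$th triple of the GBE. On the support of the test functions, $cR^3=O(N^{-2})$ and both rescaled spacings are bounded below. Lemma~\ref{lem:limit}(i) therefore applies. Letting $N\to\infty$, and then increasing $g$ to its upper bound, we obtain
\begin{equation}\label{eq:weak}
\E^0\big[\chi_2(R)\,\omega(t)\,\psi''(t)\big]\ \ge\ \frac49\,\E^0\Big[\chi_2(R)\,\omega(t)\,\psi(t)\,\frac{z_+^2}{(z_+^2-1)^4}\Big].
\end{equation}
By \eqref{eq:measure}, the left side is a positive constant times $\iint\chi_2(R)R^{3\beta+1}h\,\psi''\,dR\,dt$. Since $h$ is continuous and $\chi_2$ is arbitrary, $\int h\,\psi''\,dt\ge0$ for every $R$. This proves convexity. Evenness is the symmetry in (i).

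(iii) By \eqref{eq:measure}, $t$ has density proportional to $(1-t^2)^{(\beta-1)/2}G(t)$, where
\[
G(t)=\int_0^\infty R^{3\beta+1}h\,dR .
\]
The function $G$ is even and convex by (ii). It is finite almost everywhere, hence finite and continuous on $(-1,1)$. Let $\chi_2$ increase to $1$ in \eqref{eq:weak}. The law of $t$ has full support and $z_+$ is finite, so $\int G\psi''>0$ whenever $\psi\ge0$ is not identically zero. Thus $G$ is affine on no interval. It is strictly convex, and so strictly increasing in $|t|$. Since $p/p_\beta$ is proportional to $G(|t|)$, it is strictly decreasing in $\rt$.

For the other comparison, use the variables $s=s_1+s_2$ and $r=s_2/s_1$. They give
\[
p(r)=\frac{2r^\beta}{(1+r)^{2\beta+2}}\int_0^\infty s^{3\beta+1}\,h\Big(\frac s{1+r},\frac{sr}{1+r}\Big)\,ds .
\]
On each segment $s_1+s_2=s$, the function $h$ is symmetric and log-concave, so it is non-decreasing towards the midpoint. The integral is therefore non-decreasing in $r\in(0,1]$.
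\end{proof}

Let $F$ and $F_b$ be the distribution functions of $p$ and $p_b$.

\begin{corollary}\label{cor:shape}
For every $\beta>0$:
\begin{itemize}
\item[\emph{(i)}] The residual $p-p_\beta$ changes sign exactly once, from positive to negative, and $F>F_\beta$ on $(0,1)$. In particular, the surmise strictly overestimates the mean of $\rt$.
\item[\emph{(ii)}] The limit $\kappa=\lim_{r\to0}p(r)/p_\beta(r)$ exists, and $1<\kappa<(4/3)^{1+3\beta/2}$.
\item[\emph{(iii)}] There is no index $b$ for which $p=p_b$.
\end{itemize}
\end{corollary}

\begin{proof}
The quotient $p/p_\beta$ is strictly decreasing and has mean one under $p_\beta$. This gives (i), as well as $\kappa>1>p(1)/p_\beta(1)$.

Next, $p_\beta^{\mathrm{sP}}/p_\beta$ is proportional to $[(1+r+r^2)/(1+r)^2]^{1+3\beta/2}$, and the bracket decreases from $1$ to $3/4$. Since $p/p_\beta^{\mathrm{sP}}$ is non-decreasing, $\kappa\le(4/3)^{1+3\beta/2}\,p(1)/p_\beta(1)$. This proves (ii).

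If $p=p_b$, then (ii) forces $b=\beta$, which contradicts (i).
\end{proof}

\section{Applications: The fitted Dyson index}\label{sec:fit}

\subsection{The sign of the bias}
We consider three ways of fitting \eqref{eq:surmise} to a continuous law $\mu$ on $(0,1]$.

The first is maximum likelihood. The surmises form an exponential family with statistic $\log\sin x$, so the fitted index solves
\begin{equation}\label{eq:ml}
\ell(b)=\int\log\sin x\,d\mu,\qquad
\ell(b)\equiv\frac{d}{db}\log\frac{\Gamma(\frac{b+1}2)}{\Gamma(\frac b2+1)} .
\end{equation}
Here $\ell(b)$ is the mean of $\log\sin x$ under $p_b$, and it increases strictly from $-\infty$ to $0$ on $b>-1$. We write $\beta_\eff$ for the solution when $\mu=\nu$.

The second is to match the mean of $\rt$. The third is to minimize the Cram\'er--von Mises distance
\[
T_\mu(b)=\int(F_\mu-F_b)^2\,dF_b ,
\]
where $F_\mu$ is the distribution function of $\mu$. By the law of large numbers, the choice $\mu=\nu_N$ describes the experiment of \cite{W} in the limit of many independent spectra.

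\begin{theorem}\label{thm:fit}
For every $\beta>0$ there is a $\delta>0$ such that each of the three methods, applied to $\nu$, gives an index below $\beta-\delta$. The same holds for $\nu_N$ for all sufficiently large $N$.
\end{theorem}

\begin{proof}
Both $\log\sin x$ and $\rt$ are strictly increasing functions of $\rt$. By Corollary~\ref{cor:shape}(i), their means under $\nu$ are strictly smaller than under $p_\beta$, and by part (ii) these means are finite. Their means under $p_b$ increase strictly and continuously with $b$. This proves the claim for the first two methods and $\mu=\nu$.

Both functions are continuous and bounded above. By Lemma~\ref{lem:limit}, the upper limit of each mean under $\nu_N$ is at most the mean under $\nu$. The claim for large $N$ follows.

For the third method, note that $\int(F-F_b)^2\,d(F-F_b)=0$, so $T_\nu(b)=\int(F-F_b)^2\,dF$. For $0<r<1$, the derivative $\partial_bF_b(r)$ is the covariance of $\mathbf 1_{\rt\le r}$ and $\log\sin x$ under $p_b$. It is strictly negative, and bounded uniformly in $r$ and locally uniformly in $b$. Since $F>F_\beta$, we get
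\[
T_\nu(b)\ge T_\nu(\beta)\quad\text{for }b\ge\beta,\qquad T_\nu'(\beta)>0 .
\]
Hence $\inf_{b\ge\beta-\delta}T_\nu>\inf_bT_\nu$ for some $\delta>0$. Finally, $|T_{\nu_N}-T_\nu|\le2\sup|F_{\nu_N}-F|$, which tends to zero because $F$ is continuous. So the same strict inequality holds for $T_{\nu_N}$ when $N$ is large.
\end{proof}

\subsection{The size of the bias at large \texorpdfstring{$\beta$}{beta}}
At large $\beta$ the levels oscillate about a lattice. This harmonic approximation is justified in \cite{SX} for a CBE in which $\beta$ grows with $N$. We need the opposite order of limits, and hence bounds that are uniform in $N$. We obtain them from the Brascamp--Lieb inequality, which has been applied to the spacings of circular gases before, for example in \cite{Bou}. Define
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{2\pi}\int_0^{2\pi}\frac{(2-2\cos q)^2}{\pi q-q^2/2}\,dq=\frac{8\Cin(2\pi)-2\Cin(4\pi)}{\pi^2}.
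\end{equation}
The second form follows by partial fractions from $(2-2\cos q)^2=8(1-\cos q)-2(1-\cos2q)$. The tabulated values $\Cin(2\pi)\approx2.43765$ and $\Cin(4\pi)\approx3.11436$ give $\sigma^2\approx1.3448$, which exceeds $4/3$.

\begin{theorem}\label{thm:large}
For every $\beta>1$,
\begin{equation}\label{eq:var}
\frac{\beta(\beta-1)}{(\beta+1)^2}\,\sigma^2\ \le\ \beta\,\E^0(s_1-s_2)^2\ \le\ \frac{\beta+2}{\beta+1}\,\sigma^2 .
\end{equation}
As $\beta\to\infty$, we have $\beta_\eff=\dfrac{4}{3\sigma^2}\,\beta+O(\sqrt\beta)$, which gives \eqref{eq:intro}.
\end{theorem}

\begin{proof}
We work in the CBE and proceed in three steps.

\emph{A single spacing.} This step is a comparison in the convex order, of the kind used in \cite{Johnston}. Let $\gamma$ be a Gamma variable with shape $\beta+1$ and mean one. As in Theorem~\ref{thm:bulk}(i), the density of $s_1$ is $\sin^\beta(\pi s/N)$ times a log-concave function. Since $\sin a/a$ is log-concave on $(0,\pi)$, the density of $s_1$ divided by that of $\gamma$ is log-concave. The first density therefore exceeds the second exactly on an interval.

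The two laws have the same mass and mean. Subtracting from a convex function $\Psi$ its chord over that interval, we obtain
\begin{equation}\label{eq:cx}
\E\Psi(s_1)\le\E\Psi(\gamma).
\end{equation}
By Jensen's inequality, the same bound holds for the average $(y_{i+k}-y_i)/k$ of $k$ spacings. We will use
\[
\E\gamma^2=\frac{\beta+2}{\beta+1},\qquad \E\gamma^{-2}=\frac{(\beta+1)^2}{\beta(\beta-1)} .
\]

\emph{The variance.} Consider $N$-periodic displacements $\xi$, modulo constants. The expansion $(\pi/N)^2\sin^{-2}(\pi a/N)=\sum_{m\in\mathbb Z}(a+mN)^{-2}$ shows that the Hessian of $U$ is
\[
H(\xi,\xi)=\beta\sum_{i=1}^N\sum_{k\ge1}\frac{(\xi_{i+k}-\xi_i)^2}{(y_{i+k}-y_i)^2}.
\]
Compare it with the lattice form $L(\xi,\xi)=\sum_{i,k}(\xi_{i+k}-\xi_i)^2/k^2$. The eigenvalues of $L$ are $\pi q-q^2/2$, with $q=2\pi l/N$ and $1\le l<N$.

Let $X(y)=y_1-2y_2+y_3=s_2-s_1$, which has mean zero. Choose $\zeta$ such that $X(\xi)=L(\zeta,\xi)$ for all $\xi$, and put $\sigma_N^2=X(\zeta)=L(\zeta,\zeta)$. In Fourier variables, $\sigma_N^2$ is a Riemann sum for the integral in \eqref{eq:sigma}. Hence $\sigma_N^2\to\sigma^2$.

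The Brascamp--Lieb inequality \cite{BL} for the log-concave density $e^{-U}$ states that
\[
\E X^2\le\E\,\sup_\xi\frac{X(\xi)^2}{H(\xi,\xi)} .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:cx},
\[
\E X^2\le\frac1\beta\sum_{i,k}\frac{(\zeta_{i+k}-\zeta_i)^2}{k^2}\,\E\Big(\frac{y_{i+k}-y_i}k\Big)^2\le\frac{\sigma_N^2\,\E\gamma^2}\beta .
\]
For the lower bound we integrate by parts in the direction $\zeta$. There are no boundary terms when $\beta>1$, so
\[
\E[X\,\partial_\zeta U]=\sigma_N^2,\qquad
\E(\partial_\zeta U)^2=\E H(\zeta,\zeta)\le\beta\sigma_N^2\,\E\gamma^{-2}.
\]
The Cauchy--Schwarz inequality now gives $\E X^2\ge\sigma_N^2/(\beta\,\E\gamma^{-2})$. By \eqref{eq:cx}, the fourth moments of $X$ are bounded in $N$. Lemma~\ref{lem:limit}(ii) therefore yields \eqref{eq:var}.

\emph{The fit.} The statistic in \eqref{eq:ml} is given by
\[
\sin x=\frac{3\sqrt3}2\,\frac{s_1s_2(s_1+s_2)}{(s_1^2+s_1s_2+s_2^2)^{3/2}} .
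\]
Near $s_1=s_2=1$, the function $-\log\sin x$ equals $\frac38(s_1-s_2)^2$ up to cubic terms. Everywhere it is at most a constant times $1+|\log s_1|+|\log s_2|$. Hence, for an absolute constant $M$,
\[
\Big|\log\sin x+\frac38(s_1-s_2)^2\Big|\le M\big(\Psi(s_1)+\Psi(s_2)\big),\qquad \Psi(s)=|s-1|^3\Big(1+\frac1s\Big).
\]
The function $\Psi$ is convex and nonnegative. By \eqref{eq:cx} and Fatou's lemma, $\E^0\Psi(s_i)\le\E\Psi(\gamma)=O(\beta^{-3/2})$. Together with \eqref{eq:var}, this gives
\[
\ell(\beta_\eff)=-\frac{3\sigma^2}{8\beta}+O(\beta^{-3/2}).
\]
In particular $\beta_\eff\to\infty$. Stirling's expansion gives $\ell(b)=-1/(2b)+O(b^{-2})$, and the result follows.
\end{proof}

\end{document}
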